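\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Pow}{Pow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\realcone}[1]{\mathcal{R}_{#1}}

\begin{document}

\title{A short proof of Kinser's theorem on subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n \geq 4$, Kinser found an inequality for the rank functions of arrangements of $n$ subspaces which is irreducible and independent of the inequalities for fewer subspaces.
We give a short proof of the entire theorem, over an arbitrary field.
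Irreducibility is read off from a polynomial with $2n-4$ terms, and independence comes from a count of least elements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $\Pow(n)$ be the set of subsets of $[n]=\{1,\dotsc,n\}$. A \textbf{polymatroid} on $[n]$ is a function $P\colon \Pow(n)\to\mathbb{Z}$ with $P(\emptyset)=0$ which obeys the \textbf{basic inequalities}
\[
P(A\cap B)\leq P(A), \qquad P(A\cup B)+P(A\cap B)\leq P(A)+P(B).
\]
Fix any field $K$. A \textbf{subspace arrangement} is a list $V_1,\dotsc,V_n$ of subspaces of a finite dimensional $K$-vector space $V$. Its \textbf{rank function} $A\mapsto\dim\sum_{i\in A}V_i$ is a polymatroid, and the polymatroids arising in this way are called \textbf{realizable}. Rank functions add under direct sums of arrangements.

\subsection{The realizable cone}
Let $H_n$ be the space of real functions on $\Pow(n)$ that vanish at $\emptyset$, and let $\realcone{n}\subseteq H_n$ be the convex cone generated by the rank functions. We write $\gen{A}\in H_n^*$ for evaluation at $A$, omitting braces, so that $\gen{1,2}$ takes the value $\dim(V_1+V_2)$ on an arrangement. The $\gen{A}$ with $A\neq\emptyset$ form a basis of $H_n^*$. A functional $f\in H_n^*$ is \textbf{valid} if $f\geq0$ on $\realcone{n}$.

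Ingleton \cite{Ing71} discovered a valid inequality on four subspaces which is not a consequence of the basic ones, and asked whether there are others. His inequality completes the description of $\realcone{4}$ \cite{HRSV00}. It is the case $n=4$ of the following theorem, with which Kinser settled the question.

\begin{theorem}[{\cite[Thm.~1]{Kin11}}]\label{thm:main}
Let $n\geq4$. Every arrangement of $n$ subspaces satisfies
\begin{equation}\label{eq:theorem}
\begin{split}
\gen{1,2}+\gen{1,3,n}+\gen{3}&+\sum_{i=4}^n\bigl(\gen{i}+\gen{2,i-1,i}\bigr)\\
&\leq\gen{1,3}+\gen{1,n}+\gen{2,3}+\sum_{i=4}^n\bigl(\gen{2,i}+\gen{i-1,i}\bigr).
\end{split}
\end{equation}
This inequality is independent of those valid for fewer than $n$ subspaces. It is also irreducible: if $I_n$ denotes the right side minus the left, and $I_n=f+g$ with $f,g$ valid, then $f$ and $g$ are nonnegative multiples of $I_n$. In fact $I_n$ defines a facet of $\realcone{n}$.
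\end{theorem}

Proposition~\ref{prop:nosub} contains Kinser's precise formulation of independence. Corollary~\ref{cor:witness} shows that even all the inequalities on fewer subspaces, taken together, do not imply (\ref{eq:theorem}). Kinser allows all fields at once. An inequality valid over all fields is valid over $K$, so his version follows from the one with $K$ fixed.

Validity is the easy part of the theorem. It is also a case of a general result of Dougherty, Freiling and Zeger \cite[Thm.~3]{DFZ09}, and Gharahi and Ponterio \cite{GP26} have resolved the slack into dimensions of quotient spaces. Our few lines for it combine Kinser's chain of intersections with the notation of \cite{DFZ09}, and are not new. Matroids that violate (\ref{eq:theorem}) are studied in \cite{Cam14,MNW18}.

The simplification is in the other two parts. For independence, Kinser constructs a polymatroid and realizes its substitutions case by case \cite[\S3.2]{Kin11}. Along the way he observes that the singletons in (\ref{eq:theorem}) restrict the possible substitutions. We find that the same observation, applied to two more sets, already finishes the proof.

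For irreducibility, the only earlier proof for general $n$ that we know is \cite[\S3.3]{Kin11}. It takes $n>4$ and, after three lemmas, builds a basis of a space of dimension $2^n-2$ in thirteen steps. We use arrangements from the same family as Kinser, but work in the dual space and encode functionals as polynomials. One kind of arrangement then computes the values of a polynomial and another computes its coefficients. This removes all but $2n-4$ unknowns in one step, and the remaining ones are equated in pairs. The argument includes $n=4$. None of our proofs relies on a cited result.

\section{Operations on polymatroids and inequalities}\label{sect:operations}

A \textbf{substitution} is a map $\varphi\colon\Pow(k)\to\Pow(n)$ of the form $\varphi(B)=\bigcup_{j\in B}\varphi(j)$, where $\varphi(1),\dotsc,\varphi(k)$ are arbitrary subsets of $[n]$. As in \cite[\S2]{Kin11}, it induces linear maps
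\[
\varphi^{\#}\colon H_n\to H_k,\quad P\mapsto P\circ\varphi,
\qquad\qquad
\varphi_{\#}\colon H_k^*\to H_n^*,\quad \gen{B}\mapsto\gen{\varphi(B)},
\]
with $(\varphi_{\#}f)(P)=f(\varphi^{\#}P)$. If $V_1,\dotsc,V_n$ realize $P$, then the $k$ subspaces $\sum_{i\in\varphi(j)}V_i$ realize $\varphi^{\#}P$. Thus $\varphi_{\#}$ preserves validity.

Our second operation sends $f=\sum_{B\neq\emptyset}c_B\gen{B}\in H_n^*$ to the polynomial
\[
p_f=\sum_{B\neq\emptyset}c_B\Bigl(1-\prod_{i\in B}(1-x_i)\Bigr).
\]
This is a combination of the monomials $x^A=\prod_{i\in A}x_i$ with $A\neq\emptyset$. We write $p_f(S)$ for its value at the indicator vector of $S\subseteq[n]$, which is the sum of the coefficients of the $x^A$ with $A\subseteq S$. Passing from $f$ to $p_f$ is a form of the inclusion--exclusion change of coordinates behind information diagrams; see \cite{Yeu91}.

We need three kinds of rank function. For $S\subseteq[n]$, let $L_S$ come from taking $V_i=V=K$ for $i\in S$ and $V_i=0$ otherwise. For $A\neq\emptyset$, take a space with basis $(v_i)_{i\in A}$, and let $F_A$ come from taking $V_i=Kv_i$ for $i\in A$ and $V_i=0$ otherwise. Let $C_A$ come from the image of this arrangement modulo the vector $v=\sum_{i\in A}v_i$.

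\begin{lemma}\label{lem:poly}
The linear map $f\mapsto p_f$ is injective, and
\begin{enumerate}
\item[(a)] the value $p_f(S)$ equals $f(L_S)$;
\item[(b)] the coefficient of $x^A$ in $p_f$ equals $(-1)^{|A|+1}\bigl(f(F_A)-f(C_A)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the indicator vector of $S$, the expression $1-\prod_{i\in B}(1-x_i)$ is $1$ if $B$ meets $S$ and $0$ otherwise. So is $L_S(B)$, which gives (a).

The coefficient of $x^A$ in $p_f$ is $(-1)^{|A|+1}\sum_{B\supseteq A}c_B$. Taking $A$ maximal with $c_A\neq0$ proves injectivity. In the arrangement defining $F_A$, the vector $v$ lies in $\sum_{i\in B}V_i$ exactly when $B\supseteq A$. Hence $F_A(B)-C_A(B)$ is $1$ for these $B$ and $0$ for all others, which gives (b).
\end{proof}

\section{Proof of Theorem}

Fix $n\geq4$ and put $I=I_n$. We use the notation of mutual information,
\[
(a;b)=\gen{a}+\gen{b}-\gen{a,b},\qquad
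(a;b\mid c)=\gen{a,c}+\gen{b,c}-\gen{a,b,c}-\gen{c}.
\]
On an arrangement, $(a;b)$ is $\dim(V_a\cap V_b)$, and $(a;b\mid c)$ is the dimension of the intersection of the images of $V_a$ and $V_b$ in $V/V_c$. Regrouping the terms of (\ref{eq:theorem}) gives
\begin{equation}\label{eq:regroup}
I=(1;2)-(2;3)+(3;n\mid1)+\sum_{i=4}^n(2;i-1\mid i).
\end{equation}

\subsection{Validity of the inequalities}

\begin{proof}[Proof of (\ref{eq:theorem})]
If $W\subseteq V_a\cap V_b$, then the image of $W$ in $V/V_c$ lies in the images of both $V_a$ and $V_b$, so $\dim W-\dim(W\cap V_c)\leq(a;b\mid c)$. With $W_i=V_2\cap\dotsb\cap V_i$, we therefore have
\begin{align*}
\dim W_{i-1}-\dim W_i&\leq(2;i-1\mid i)\qquad(4\leq i\leq n),\\
\dim W_n-\dim(W_n\cap V_1)&\leq(3;n\mid1),\\
\dim(W_n\cap V_1)&\leq(1;2).
\end{align*}
The left sides add up to $\dim W_3=(2;3)$, so $I\geq0$ by (\ref{eq:regroup}).
\end{proof}

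\subsection{Independence of the inequalities}
The sets appearing in (\ref{eq:theorem}) are distinct, so each has coefficient $\pm1$ in $I$. We call them the \textbf{support} of $I$.

\begin{prop}\label{prop:nosub}
Let $\varphi\colon\Pow(k)\to\Pow(n)$ be a substitution with $k<n$. Then some set in the support of $I$ is not in the image of $\varphi$. In particular, $I\neq\varphi_{\#}f$ for every $f\in H_k^*$.
\end{prop}

\begin{proof}
The least element of a nonempty set $\varphi(B)$ is the least element of one of the $k$ sets $\varphi(j)$. But the support contains $\{1,3\},\{2,3\},\{3\},\{4\},\dotsc,\{n\}$, which have $n$ different least elements. The last claim holds because $\varphi_{\#}f$ involves only sets in the image of $\varphi$.
\end{proof}

\subsection{Irreducibility of the inequalities}
Call a rank function $P$ \textbf{tight} if $I(P)=0$. The polynomials of $(a;b)$ and $(a;b\mid c)$ are $x_ax_b$ and $x_ax_b(1-x_c)$, so (\ref{eq:regroup}) gives
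\begin{equation}\label{eq:pI}
p_I=x_1x_2+x_3x_n-x_1x_3x_n+\sum_{i=4}^{n-1}x_2x_i-\sum_{i=4}^nx_2x_{i-1}x_i.
\end{equation}

\begin{prop}\label{prop:irred}
If $f\in H_n^*$ vanishes on every tight rank function, then $f$ is a multiple of $I$.
\end{prop}

\begin{proof}
Since $p_I$ has no linear terms, each $L_{\{i\}}$ is tight, and hence so is each $F_A=\sum_{i\in A}L_{\{i\}}$. Suppose that $x^A$ is absent from $p_I$. Lemma~\ref{lem:poly}(b) applied to $I$ shows that $C_A$ is tight as well, and then applied to $f$ it shows that $x^A$ is absent from $p_f$. Therefore
\[
p_f=\alpha\,x_1x_2+\beta\,x_3x_n-\gamma\,x_1x_3x_n+\sum_{i=4}^{n-1}a_i\,x_2x_i-\sum_{i=4}^nb_i\,x_2x_{i-1}x_i
\]
for some real coefficients. Set $a_3=a_n=\beta$. Then $p_f(\{2,3\})=p_f(\{2,n\})=0$, and for $4\leq i\leq n$ we read off
\begin{align*}
p_f(\{2,\dotsc,i\})-p_f(\{2,\dotsc,i-1\})&=a_i-b_i,\\
p_f(\{2\}\cup\{i-1,\dotsc,n\})-p_f(\{2\}\cup\{i,\dotsc,n\})&=a_{i-1}-b_i,\\
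p_f(\{1,\dotsc,n\})-p_f(\{2,\dotsc,n\})&=\alpha-\gamma,\\
p_f(\{1,3,n\})&=\beta-\gamma.
\end{align*}
These formulas apply to $I$ itself, with all coefficients equal to $1$, and show that $p_I$ vanishes at every set displayed. By Lemma~\ref{lem:poly}(a), so does $p_f$. Thus
\[
\alpha=\gamma=\beta=a_3=b_4=a_4=\dotsb=b_n=a_n.
\]
This says that $p_f=\beta\,p_I$, and so $f=\beta I$.
\end{proof}

Now suppose that $I=f+g$ with $f$ and $g$ valid. Both vanish on every tight rank function, so both are multiples of $I$. The multiples are nonnegative because $I(L_{\{1,2\}})=1$. Proposition~\ref{prop:irred} also says that the tight rank functions span the hyperplane $\ker I$. As $L_{\{1,2\}}$ lies outside it, $I$ defines a facet of $\realcone{n}$. This finishes the proof of Theorem~\ref{thm:main}.

Kinser's proof of independence passes through an ``almost realizable'' polymatroid, an idea he credits to Derksen. We did not need one above, but the facet supplies one with no case analysis.

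\begin{corollary}\label{cor:witness}
There is a polymatroid $T$ on $[n]$ with $I(T)<0$ such that $\varphi^{\#}T$ is realizable for every substitution $\varphi\colon\Pow(k)\to\Pow(n)$ with $k<n$. Hence $T$ violates (\ref{eq:theorem}) while satisfying every substitution instance of every valid inequality on fewer than $n$ subspaces.
\end{corollary}

\begin{proof}
Choose a basis $P_1,\dotsc,P_m$ of $\ker I$ consisting of tight rank functions. For $A$ in the support of $I$, let $e_A\in H_n$ be $1$ at $A$ and $0$ elsewhere, and let $\epsilon_A=I(e_A)=\pm1$. Since $\epsilon_{\{1,2\}}=-1$, each integer vector $e_{\{1,2\}}+\epsilon_Ae_A$ lies in $\ker I$, so is a rational combination of the $P_j$. Let $M>0$ be a common denominator for all these combinations, and put
\[
T=N(P_1+\dotsb+P_m)+Me_{\{1,2\}}.
\]
Then $I(T)=-M$. If the integer $N$ is large, every $T_A=T+M\epsilon_Ae_A$ is a nonnegative integer combination of the $P_j$, and is thus realized by a direct sum. Given $\varphi$, Proposition~\ref{prop:nosub} provides an $A$ in the support and outside the image of $\varphi$. For this $A$ we have $\varphi^{\#}T=\varphi^{\#}T_A$, which is realizable. Finally, $T$ is a polymatroid because the basic inequalities are substitution instances of valid inequalities on $3<n$ subspaces.
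\end{proof}

\section{Future directions}

Two of the questions raised in \cite[\S4]{Kin11} now have negative answers. There are irreducible inequalities outside Kinser's hierarchy already for $n=5$ \cite{DFZ09}, and $\realcone{n}$ is neither closed nor polyhedral for $n\geq20$ \cite{Sun26}. It is therefore useful to have easy ways of recognizing facets.

The proof of Proposition~\ref{prop:irred} gives one. Let $J\neq0$ be valid, and suppose that $p_J$ has no linear terms. Then $J$ defines a facet provided that, up to scalars, $p_J$ is the only combination of its own monomials which vanishes at all of its zeros in $\{0,1\}^n$. This is a linear problem with one unknown for each monomial of $p_J$.

\begin{question}
Dougherty, Freiling and Zeger attach valid inequalities to labeled binary trees \cite[Thm.~3]{DFZ09}, with (\ref{eq:theorem}) coming from a path. Which of these inequalities pass the test above?
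\end{question}

\end{document}
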